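\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Sym}[2]{[\operatorname{Sym}^{#1}#2]}
\newcommand{\tch}{\widetilde{\operatorname{ch}}}
\newcommand{\Ram}{\operatorname{Ram}}

\title{Higher Genus Quantum $K$-theory and Gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

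\begin{abstract}
The permutation-equivariant genus $g$ quantum $K$-invariants of a smooth projective variety $X$ are determined by the ordinary primary genus zero invariants of $\Sym dX$ whenever $d\ge\lfloor (g+3)/2\rfloor$. No smaller $d$ works for all $X$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a smooth connected complex projective variety, and let $\OO^{vir}$ be the virtual structure sheaf \cite{Lee} of the stack $\Mb_{g,R}(X,\beta)$ of stable maps. Write $L_i$ for the cotangent lines. For classes $\alpha_i\in K(X)$ and integers $k_i$, the Euler characteristic
\[
\chi\Big(\Mb_{g,R}(X,\beta),\ \OO^{vir}\otimes\bigotimes_{i=1}^R L_i^{k_i}\otimes ev_i^*\alpha_i\Big)
\]
is an \emph{ordinary} quantum $K$-invariant. It is \emph{primary} if all $k_i$ vanish. A permutation of the markings that preserves the insertions acts on this virtual vector space, and the traces are the \emph{permutation-equivariant} invariants. The same definitions apply to the stack $\Sym dX=[X^d/S_d]$, with twisted stable maps and with insertions from the rigidified inertia stack \cite{AGV}.

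Chou, Herr and Lee \cite{CHL} computed the ordinary genus $g$ invariants of $X$ from permutation-equivariant genus zero invariants of $\Sym{g+1}X$ with cotangent lines. We find the smallest symmetric power that suffices. The word ``determine'' allows the use of the rational cohomology ring, the Chern classes and a polarization of $X$; see Definition~\ref{def:determine}.

\begin{theorem}[Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}]\label{thm:intro}
Let $g\ge0$ and $d\ge1$.
\begin{enumerate}
\item If $d\ge\lfloor (g+3)/2\rfloor$, the ordinary primary genus zero quantum $K$-invariants of $\Sym dX$ determine all permutation-equivariant genus $g$ quantum $K$-invariants of $X$.
\item If $d<\lfloor (g+3)/2\rfloor$, the permutation-equivariant genus zero invariants of all the stacks $\Sym eX$ with $e\le d$ do not determine the ordinary primary genus $g$ invariants of $X$, even for surfaces.
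\end{enumerate}
\end{theorem}

The bound is the gonality of a general curve of genus $g$. Besides roughly halving the symmetric power, part (1) removes permutations and cotangent lines from the input and allows permutations in the output. Unlike \cite{CHL}, we obtain a recursion and not a closed formula, and we do not treat targets $X$ that are themselves stacks.

In degree $g+1$ a suitable Hurwitz stack is birational to the moduli stack of curves, so virtual structure sheaves push forward. This fails at the gonality, and we pass through cohomology instead. A second difficulty is that the invariants of $\Sym dX$ count disconnected covers along with connected ones, and a disconnected cover can have a component of genus larger than $g$.

In \S\ref{s:sym} we isolate individual terms of Kawasaki's formula by primary insertions. The untwisted term gives the Gromov--Witten invariants of $\Sym dX$, and certain twisted terms give those of $\Sym eX$ for $e\le d-2$. This removes all disconnected covers except those with components of degrees $d-1$ and $1$. In \S\ref{s:psi} we construct classes on Hurwitz stacks that do not see a constant sheet, and we compute their pushforwards. In \S\ref{s:main} we show that these classes recover the genus $g$ Gromov--Witten invariants of $X$. Givental's quantum Hirzebruch--Riemann--Roch theorem \cite{Giv} then takes us back to $K$-theory. Section~\ref{s:example} proves part (2).

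The reduction of higher genus to genus zero is due in cohomology to Costello \cite{Cos}, again with $d=g+1$; the idea is also attributed to Kontsevich in \cite{CHL}. We use Costello's construction in the form corrected by Herr and Wise \cite{HW}. Genus zero quantum $K$-theory was related to cohomology through Kawasaki's formula by Givental and Tonita \cite{GT}, and for orbifolds by Tonita and Tseng \cite{TT}. We rely on the theorem of Faber and Pandharipande \cite{FP} that Hurwitz cycles are tautological. The calculations of \S\ref{s:psi} adapt Faber's use of the Porteous formula \cite{Fab}, Ionel's use of divisor relations on Hurwitz spaces \cite{Ion}, and a generating series of Pandharipande and Pixton \cite{PP}.

Cohomology and $K$-theory are topological, have complex coefficients unless stated otherwise, and include their odd parts. We suppress the resulting signs.

\section{Genus zero invariants of symmetric products}\label{s:sym}

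A twisted stable map to $\Sym dX$ amounts to an \'etale cover of twisted curves of degree $d$, together with a map from the cover to $X$ \cite{Cos}. We write
\[
C\xleftarrow{\ \rho\ }C'\xrightarrow{\ f\ }X
\]
for the coarse curves. The curve $C$ has genus zero, and $C'$ may be disconnected. The \emph{profile} is the list of ramification indices over the markings, and the class is $\beta=f_*[C']\in H_2(X,\QQ)$. A component of $C$ is \emph{contracted} if $f$ is constant on every component above it.

\subsection{Classical data}

Fix an ample line bundle $\OO(1)$ on $X$, and use it to define $\deg\beta$. If $Z$ is the quotient of a smooth projective variety by a finite group, decomposition into eigenbundles on the inertia stack gives an isomorphism \cite{AS}
\[
\tch:K(Z)\xrightarrow{\ \sim\ }H^*(IZ),\qquad V\mapsto\sum_\lambda\lambda\operatorname{ch}(V_\lambda).
\]

\begin{definition}\label{def:determine}
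The \emph{classical data} of $X$ are the graded ring $H^*(X,\QQ)$ together with $\int_X$, $c(T_X)$ and $c_1(\OO(1))$. An isomorphism between the classical data of $X$ and $X'$ identifies curve classes. Through $\tch$ and the K\"unneth formula, it also identifies the insertions for $\Sym dX$ and $\Sym d{X'}$. One collection of invariants \emph{determines} another if every such isomorphism that preserves the first also preserves the second.
\end{definition}

\subsection{Isolating terms of Kawasaki's formula}

Let $\cK$ be a stack of twisted stable maps to $\Sym dX$. It embeds in a smooth proper Deligne--Mumford stack \cite{AGOT,Kre}, so the virtual Kawasaki formula \cite{Ton} applies:
\begin{equation}\label{eq:kawasaki}
\chi(\cK,\OO^{vir}\otimes\Omega)=\int_{[I\cK]^{vir}}\tch(\Omega)\,
\frac{\operatorname{td}(T^{vir})}{\tch(\lambda_{-1}(N^{vir})^\vee)}.
\end{equation}
Here $T^{vir}$ and $N^{vir}$ are the fixed and moving parts of the virtual tangent bundle of $\cK$.

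\begin{proposition}\label{prop:KtoH}
The ordinary primary genus zero quantum $K$-invariants of $\Sym dX$ determine the primary genus zero Gromov--Witten invariants of $\Sym eX$ of class $\beta\ne0$, for $e=d$ and for $1\le e\le d-2$.
\end{proposition}

\begin{proof}
Put $Y=\Sym dX$ and $m=d-e$. Consider an invariant $\langle\gamma_1,\dots,\gamma_n\rangle_\beta$ of $\Sym eX$ with a fixed profile, and let $\cK_e$ be its moduli stack. We may assume that the $\gamma_i$ are homogeneous, with degrees adding up to the virtual dimension. By the divisor equation we may also assume that the first marking is unramified. Let $\cK$ be the stack of maps to $Y$ of class $\beta$ whose profile has $m$ further unramified points over each marking.

\emph{Step 1: index classes.} For $E\in K(Y)$, let $V(E)$ be the derived pushforward of $E$ from the universal twisted curve to $\cK$. The universal curve is the moduli stack with one more unramified marking \cite[\S8.1]{AGV}. The sheaf $\OO^{vir}$, the evaluation maps and the classes $V(E)$ pull back along the forgetful map. By the projection formula,
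\[
\chi\Big(\cK,\OO^{vir}\otimes\bigotimes_i ev_i^*\alpha_i\otimes\bigotimes_jV(E_j)\Big)
\]
is the ordinary primary invariant with insertions $\alpha_i$ and $E_j$.

\emph{Step 2: recognizing an automorphism from its traces.} On $Y$ we have the line bundle $A=\OO(1)^{\boxtimes d}$, which descends to an ample bundle on the coarse space. We also have the permutation bundle $P$ and the bundle $P_1=\bigoplus_i pr_i^*\OO(1)$. The fibers of $V(P)$, $V(P_1)$ and $V(P\otimes A)$ are the cohomology of $\OO$, $f^*\OO(1)$ and $\rho^*A$ on $C'$. Let $\overline P$ be the bundle on the rigidified inertia stack for which $ev_i^*\overline P$ is the permutation bundle of the points of $C'$ over the $i$th marking.

For a point of $I\cK$ with automorphism $\tau$, write $\operatorname{def}(V)=\operatorname{rk}V-\operatorname{tr}(\tau|V)$. Consider the conditions
\begin{equation}\label{eq:traces}
\begin{gathered}
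\operatorname{def}V(A)=0,\qquad \operatorname{def}V(P\otimes A)=m(1+\deg\beta),\\
\operatorname{def}V(P)=\operatorname{def}V(P_1)=\operatorname{def}(ev_i^*\overline P)=m\quad\text{for all }i.
\end{gathered}
\end{equation}
We claim that they hold if and only if $C'=C'_0\sqcup C^{\sqcup m}$, where $f$ is constant on each copy of $C$, and $\tau$ is the identity on $C$ and $C'_0$ and moves every copy of $C$. Such a $\tau$ clearly satisfies \eqref{eq:traces}. Assume conversely that \eqref{eq:traces} holds.

On $C$ the bundle $A$ has no $H^1$, and its sections embed the smooth locus of the union of the noncontracted components. An operator of finite order with trace equal to the dimension is the identity, so $\tau$ is the identity on these components. Each branch of $C$ at a node contains a marking or a noncontracted component. Hence $\tau$ fixes all special points, and by stability it is the identity on $C$.

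The action of $\tau$ on $H^0(\OO_{C'})$ permutes the connected components of $C'$, so
\[
\operatorname{def}V(P)=\#\{\text{moved connected components}\}-\operatorname{def}H^1(\OO_{C'}).
\]
The last term $\operatorname{def}H^1(\OO_{C'})$ has nonnegative real part. Every point of a moved component is moved, and exactly $m$ points over the unramified first marking are moved. Thus $\operatorname{def}V(P)=m$ forces exactly $m$ moved components, each of degree one, and it forces a trivial action on $H^1(\OO_{C'})$. Let $C'_0$ be the rest of $C'$. By the conditions on $ev_i^*\overline P$, all its points over the markings are fixed.

Let $Z\subset C$ be the zero locus of a general section of $A$. The difference $\operatorname{def}V(P\otimes A)-\operatorname{def}V(P)$ counts the moved points of $\rho^{-1}(Z)$. The $m$ copies of $C$ already account for $m\deg\beta$ of them. So $\tau$ is the identity on each component of $C'_0$ that lies over a noncontracted component.

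Attach a fixed genus two curve to $C'_0$ at each point over a marking, and at three general points of each of these components. Every connected component of the result is a stable curve. Extend $\tau$ by the identity. It acts trivially on $H^1(\OO)$, hence on $\operatorname{Pic}^0$, and so it is the identity by \cite[Theorem~1.13]{DM}. Finally, $\operatorname{def}V(P_1)=m$ says that the copies of $C$ have degree zero in $X$. This proves the claim.

\emph{Step 3: the insertions.} Each trace in \eqref{eq:traces} is locally constant on $I\cK$, so it takes finitely many values. For each class $V$ there, choose a polynomial $q_V$ that equals $1$ to high order at the prescribed trace and vanishes to high order at the other values. Then $\tch(\prod q_V(V))$ is $1$ on the locus \eqref{eq:traces} and $0$ elsewhere. The prescribed traces depend only on $\beta$ and the profile. When comparing $X$ and $X'$ we can therefore use the same polynomials for both.

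Suppose $m\ge2$. The component of $IY$ belonging to an $m$-cycle is $\Sym eX\times X\times B\mu_m$. Choose $\alpha_1$ so that $\tch(\alpha_1)$ is $\gamma_1\otimes[\mathrm{pt}]$ on this component and zero on the others. For $i>1$, pull $\alpha_i$ back from the coarse space of the appropriate inertia component. Choose it so that $\operatorname{ch}(\alpha_i)$ is homogeneous and restricts to $\gamma_i$ when the $m$ extra points are placed at a fixed point of $X$. This is possible because the cohomology of a symmetric power is generated by the classes $\sum_j pr_j^*\gamma$.

Apply \eqref{eq:kawasaki} to $\Omega=\bigotimes ev_i^*\alpha_i\otimes\prod q_V(V)$. By representability, an automorphism of a twisted stable map is determined by its action on $C'$. So the only locus that contributes is $\cK_e\times X\times B\mu_m$. It carries the product virtual class, and $N^{vir}$ is $T_X$ tensored with the sum of the nontrivial characters of $\mu_m$. The insertions already have top degree, so
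\[
\chi(\cK,\OO^{vir}\otimes\Omega)=m^{-1-\dim X}\langle\gamma_1,\dots,\gamma_n\rangle_\beta .
\]
If $m=0$, take $\tch(\alpha_1)=\gamma_1$ on the untwisted component. Then only $\cK=\cK_e$ contributes, and we get the invariant itself. In both cases Step~1 writes the left side in terms of ordinary primary invariants.
\end{proof}

\subsection{Costello's square}

Write $\Lambda_{g,\beta}(\gamma_1,\dots,\gamma_\ell)\in H^*(\Mb_{g,\ell})$ for the Gromov--Witten classes of $X$. For $\beta=0$ they depend only on the classical data.

A \emph{Hurwitz stack} $\cH$ parametrizes twisted covers \cite{ACV} of stable $n$-pointed genus zero curves, of fixed degree and profile, with all points over the markings labeled. If the covers are disconnected, we also fix the distribution of the labels among the connected components. The stack $\cH$ is smooth and proper, and it has source and target maps
\[
\Mb\xleftarrow{\ s\ }\cH\xrightarrow{\ t\ }\Mb_{0,n}.
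\]
Here $\Mb$ is a product of moduli stacks of stable curves, one for each connected component. The map $t$ is flat with finite fibers. Let $\Lambda$ be the exterior product of the Gromov--Witten classes on $\Mb$, summed over the distributions of $\beta$.

\begin{proposition}\label{prop:square}
Let $\cK$ be the stack of maps to $\Sym eX$ of class $\beta$ with the same degree $e$, discrete data and labels as $\cH$. The pushforward of $\prod_p ev_p^*\gamma_p\cap[\cK]^{vir}$ to $\Mb_{0,n}$ is $t_*s^*\Lambda(\gamma)$.
\end{proposition}

\begin{proof}
We follow Behrend's proof of the product formula \cite{Beh}. Let $\mathfrak M$ and $\Mb(X)$ be the analogues of $\Mb$ for prestable curves and stable maps. Herr and Wise \cite[\S3.1]{HW} construct a cartesian square
\[
\begin{tikzcd}
\cK\ar[r]\ar[d]&\Mb(X)\ar[d]\\
\mathfrak K\ar[r]&\mathfrak M,
\end{tikzcd}
\]
where $\mathfrak K$ parametrizes stable triples $C\leftarrow C'\to D$ with $C'\to D$ a partial stabilization. They show that the lower arrow is proper, that $\mathfrak K$ is \'etale over the stack of prestable twisted covers, and that the obstruction theories agree. They take $C'$ connected and the marking gerbes trivialized, but these arguments use neither assumption.

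Stabilizing the cover factors the lower arrow through $\mathfrak P=\cH\times_{\Mb}\mathfrak M$. The map $\mathfrak M\to\Mb$ is flat, so the smooth covers with $D=C'$ form a dense open substack of $\mathfrak P$, as they do of $\mathfrak K$. Hence $\mathfrak K\to\mathfrak P$ is proper and birational. By the pushforward formula \cite[Theorem~1.1]{HW}, the class $[\cK]^{vir}$ pushes forward to the virtual class of $\cH\times_{\Mb}\Mb(X)$ over $\mathfrak P$. By flatness this class is $s^![\Mb(X)]^{vir}$. The projection formula finishes the proof.
\end{proof}

If the covers have several connected components, then $\cH$ maps properly and birationally onto the fiber product of connected Hurwitz stacks $\cH_i$ over $\Mb_{0,n}$. The target maps are flat, so
\begin{equation}\label{eq:product}
t_*s^*\Lambda=\prod_i t_{i*}s_i^*\Lambda,
\end{equation}
again summed over the distributions of $\beta$.

\subsection{Connected covers}

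Fix $n\ge3$. For $1\le i\le n$ and $k\ge1$, let $\gamma_{i,k}$ be a generic element of $H^*(X)$, whose coordinates are independent supercommuting variables. Insert $\gamma_{i,k}$ at every point of ramification index $k$ over the $i$th marking. Define
\[
F_{e,g,\beta}=\sum_{\cH}\frac{t_*s^*\Lambda_{g,\beta}(\gamma)}{\#\{\text{relabelings}\}},\qquad
F_{e,g}=\sum_\beta F_{e,g,\beta}Q^\beta,\qquad F_e=\sum_gF_{e,g}.
\]
The first sum runs over the profiles of connected covers of degree $e$ and genus $g$. Polarizing $F_{e,g,\beta}$ recovers $t_*s^*\Lambda_{g,\beta}$ for all profiles and insertions.

By Proposition~\ref{prop:square} and \eqref{eq:product}, the genus zero Gromov--Witten classes of $\Sym eX$ form the coefficient of $x^e$ in $\exp(\sum_e x^eF_e)$. The series $F_1$ consists of the genus zero classes of $X$. Its constant term in $Q$ is
\[
T=\int_X\prod_i\gamma_{i,1}.
\]
This polynomial stays nonzero when the odd variables are set to zero. So it is a nonzerodivisor, as is any series whose constant term is a nonzero multiple of $T$.

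Given $X$ and $X'$ with isomorphic classical data, write $\delta$ for the difference between a quantity for $X$ and the same quantity for $X'$.

\begin{corollary}\label{cor:connected}
Suppose the ordinary primary genus zero quantum $K$-invariants of $\Sym dX$ and $\Sym d{X'}$ agree. Then $\delta F_e=0$ for $e=1$ and for $e\le d-2$. If $d\ge2$, then for all $g\ge0$
\begin{equation}\label{eq:key}
\delta F_{d,g}=-F_1\cdot\delta F_{d-1,g+1}.
\end{equation}
\end{corollary}

\begin{proof}
Boundary strata span $H^*(\Mb_{0,n})$ \cite{Keel}, so by the splitting axiom \cite{AGV} primary invariants determine Gromov--Witten classes in genus zero. The classes with $\beta=0$ depend only on the classical data. By Proposition~\ref{prop:KtoH}, the coefficients of $x^e$ in the two exponentials therefore agree for $e=d$ and for $e\le d-2$.

This settles $d=1$. If $d\ge3$, it gives $\delta F_e=0$ for $e\le d-2$, and then $\delta F_d+F_1\delta F_{d-1}=0$. Sorting by profiles and using the Riemann--Hurwitz formula gives \eqref{eq:key}. If $d=2$, the unramified profile gives $\delta(F_1^2)=0$. The sum of the two series $F_1$ is a nonzerodivisor, so $\delta F_1=0$, and then $\delta F_2=0$.
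\end{proof}

\section{Hurwitz stacks and $\psi$ classes}\label{s:psi}

From now on all covers are connected. It is not known whether a tautological class that vanishes on $M_{g,N}$ comes from a tautological class on the boundary \cite{FP}. We must therefore compute on the compactifications throughout.

\subsection{Boundary strata}

The \emph{type} $\Gamma$ of a cover is the induced map of labeled dual graphs, together with the genus and degree of each component and the ramification index at each node. Let $\cH_\Gamma\subset\cH$ be the closure of the locus of type $\Gamma$. When $C$ has one node this is a divisor, which we denote by $D_\Gamma$. Let $\cR(\cH)\subset H^*(\cH)$ be the subalgebra generated by the $D_\Gamma$.

\begin{lemma}\label{lem:strata}\leavevmode
\begin{enumerate}
\item[(a)] The algebra $\cR(\cH)$ is spanned by the classes $[\cH_\Gamma]\,t^*\alpha$ with $\alpha\in H^*(\Mb_{0,n})$. A multiple of a product of divisors $D_{\Gamma'}$ needs only strata contained in all of them. The algebra contains the $\psi$ classes, $\kappa$ classes and boundary divisors of the source, also after any labeled points are forgotten.
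\item[(b)] The class $s_*([\cH_\Gamma]\,t^*\alpha)$ is the pushforward of a tautological class under the gluing map of the source graph of $\Gamma$.
\item[(c)] Up to a constant depending only on $\Gamma$, the integral of $t^*\alpha\cdot s^*\Lambda_{g,\beta}$ over $\cH_\Gamma$ is
\[
\sum_{\sum\beta_w=\beta}\ \int_{\prod_v\Mb_{0,n(v)}}\alpha\prod_w t_{w*}s_w^*\Lambda_{g_w,\beta_w}.
\]
Here $v$ and $w$ run over the vertices of the target and source graphs, and the diagonal of $X$ is inserted at each edge of the source graph.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a node of $C$, and let $r$ be the least common multiple of the ramification indices above it. It contributes a local coordinate on $\cH$ whose $r$th power smooths it. The $(r/k)$th power smooths a node of index $k$ above it \cite{ACV}. Hence boundary divisors pull back under $s$ and $t$ to combinations of the $D_\Gamma$.

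The $D_\Gamma$ over one boundary divisor $D\subset\Mb_{0,n}$ are disjoint, so $D_\Gamma^2=D_\Gamma\, t^*D/r$. Those over distinct divisors meet transversally in unions of strata. Boundary divisors generate $H^*(\Mb_{0,n})$, so the first two claims of (a) follow. The $\psi$ and $\kappa$ classes of the source are multiples of those of the target. Forgetting a point changes them by polynomials in $\psi$ classes and boundary divisors. This proves (a).

After the nodes are labeled, $\cH_\Gamma$ maps with constant degree onto a product over $v$ of Hurwitz stacks of possibly disconnected covers. Their fundamental classes push forward to tautological classes by \cite[Theorem~2]{FP}. Writing $\alpha$ in terms of strata gives (b). Part (c) follows from the splitting axiom and \eqref{eq:product}.
\end{proof}

\subsection{Pencils}

For the rest of this section $g\ge2$ and $e\ge2$. For a finite set $J$, let $\cH_{e,J}$ be the Hurwitz stack of genus $g$ and degree $e$ with the following markings:
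\begin{itemize}
\item $b=2g+2e-2$ simple branch points, with ramification points $\sigma_1,\dots,\sigma_b$;
\item an unramified point $\infty$, with preimages $y_1,\dots,y_e$;
\item an unramified point for each $j\in J$, with first preimage $x_j$.
\end{itemize}
Put $\cH_e=\cH_{e,\varnothing}$. We often omit pullbacks along forgetful maps.

For labeled points $p,q$ of the source, let $\omega_p$ be the pullback of the $\psi$ class of $\Mb_{g,1}$. Let $\Delta_{pq}$ be the pullback of the rational tail divisor of $\Mb_{g,2}$. The classes $\kappa_a$ are pulled back from $\Mb_g$. We have
\begin{equation}\label{eq:rules}
\Delta_{pq}^2=-\omega_p\Delta_{pq}=-\omega_q\Delta_{pq},\qquad \Delta_{pq}\Delta_{qr}=\Delta_{pq}\Delta_{pr}.
\end{equation}
Forgetting $p$ pushes $\Delta_{pq}$ forward to $1$ and $\omega_p^{a+1}$ to $\kappa_a$, where $\kappa_{-1}=0$ and $\kappa_0=2g-2$. Write $\omega_j=\omega_{x_j}$ and
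\[
\Ram_j=\sum_i\Delta_{\sigma_ix_j},\quad
\xi_j=\sum_i\Delta_{y_ix_j},\quad
\eta=\sum_i\omega_{\sigma_i},\quad
u_i=\omega_{y_i}-\sum_{i'<i}\Delta_{y_{i'}y_i}.
\]

Call a type \emph{nodal} if it has no vertex of genus $g$. Otherwise call it \emph{full} if that vertex has degree $e$, and \emph{deficient} if it has smaller degree. Write $\sim$ for congruence in $\cR(\cH_{e,J})$ modulo the ideal generated by the nodal $D_\Gamma$.

The complement $U$ of the nodal divisors is the preimage of $M_g$. Over $U$, contract the source onto its genus $g$ component $C_0$, and contract the target onto the image $P_0$ of that component. We keep the names $\sigma_i,y_i,x_j$ for the images in $C_0$, and we put $D=\sum y_i$. The rational map $C_0\dashrightarrow P_0$ of smooth families is defined outside codimension two. So an affine coordinate on $P_0\setminus\infty$ pulls back to a section $\varphi$ of $\OO(D)$ that is nonconstant on every fiber. The pencil $\langle1,\varphi\rangle$ has base points exactly when the type is deficient.

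\begin{lemma}\label{lem:divisors}
There is a divisor class $\theta\in\cR(\cH_e)$, invariant under relabeling, such that
\begin{align}
\Ram_j&\sim\omega_j+2\xi_j+\theta,\label{eq:ram}\\
\theta-u_e&\sim B,\label{eq:base}\\
(2g-2)\theta&\sim\eta-2\textstyle\sum_i\omega_{y_i}-\kappa_1.\label{eq:theta}
\end{align}
Here $B$ is an effective combination of deficient $D_\Gamma$. Its support in $U$ is the locus where $y_e$ is a base point.
\end{lemma}

\begin{proof}
Put $\theta=t^*\psi_\infty-\sum r_\Gamma D_\Gamma$, where $r_\Gamma$ is the ramification index of $t$ along $D_\Gamma$. The sum runs over the types in which the node of the target separates $\infty$ from $P_0$. On $U$ this is the cotangent line of $P_0$ at $\infty$. Its dual is the line of affine coordinates modulo constants.

Thus $d\varphi$ is a section of $\theta\otimes\omega_{C_0}(2D)$. It vanishes on no fiber, so its divisor is $\sum\sigma_i$ over all of $U$. Evaluating at $x_j$ gives \eqref{eq:ram} on $U$. Similarly, the value of $\varphi$ in $\OO(D)|_{y_e}$ is a section of the line bundle $\theta-u_e$. It vanishes exactly where $y_e$ is a base point.

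It remains to see that the orders of these two sections along a boundary divisor depend only on its type. The differential of the cover at an unramified labeled point identifies the cotangent lines of source and target over the whole Hurwitz stack. On the locus of smooth covers, the second section is this identification at $y_e$. The first is the identification at $x_j$, composed with the trivialization of $L_\infty\otimes L_j$ pulled back from $M_{0,n}$. The line bundles involved differ from the cotangent lines by combinations of the $D_\Gamma$. So the orders depend only on the type, which proves \eqref{eq:ram} and \eqref{eq:base}.

For \eqref{eq:theta}, multiply \eqref{eq:ram} by $\omega_j$ and push forward to $\cH_e$. The product of $\omega_j$ with a nodal divisor pushes forward to a multiple of a nodal divisor.
\end{proof}

\begin{corollary}\label{cor:square}
Modulo the ideal generated by the nodal and deficient divisors,
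\[
\omega_j^2\equiv\theta^2+\Ram_j(2\omega_j-\Ram_j).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:ram} we have $(\omega_j-\Ram_j)^2\sim\theta^2+4\xi_j(\xi_j+\theta)$. By \eqref{eq:rules} and \eqref{eq:base},
\[
\Delta_{y_ex_j}(\xi_j+\theta)=\Delta_{y_ex_j}(\theta-u_e)\equiv0.
\]
The same holds for every $y_i$ by symmetry, so $\xi_j(\xi_j+\theta)\equiv0$.
\end{proof}

\subsection{A Porteous formula with tautological boundary terms}

Let $R_\ell$ be the tautological ring of $\Mb_{g,\ell}$ modulo the ideal of tautological classes pushed forward from strata with no vertex of genus $g$. Pullback and pushforward along forgetful maps $\pi$ descend to these rings. The pullback is injective, because $\pi_*(\omega_p\pi^*x)=(2g-2)x$. By Lemma~\ref{lem:strata}, classes related by $\sim$ have equal pushforwards in $R_\ell$.

\begin{proposition}\label{prop:porteous}
There are constants $\nu_e>0$ and a polynomial $E$ in $\kappa_1,\kappa_2,\dots$ with constant term $1$ with the following property. For $e\ge2$ and $k\ge0$, the map $\cH_e\to\Mb_{g,e}$ that remembers the $y_i$ pushes $\theta^k$ forward to the part of degree $g+1-e+k$ of
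\[
\nu_e\,E\prod_{i=1}^e(1-u_i)^{-1}\in R_e .
\]
\end{proposition}

\begin{proof}
Call the pushforward $W_e^k$. It has the stated degree because $\dim\cH_e=2g+2e-4$. We first show that for $e\ge3$
\begin{equation}\label{eq:recursion}
W_e^{k+1}-u_eW_e^k=c_e\,\pi^*W_{e-1}^k,
\end{equation}
where $\pi$ forgets $y_e$ and $c_e>0$ does not depend on $k$.

The left side is the pushforward of $\theta^kB$. By \eqref{eq:theta}, we may replace $\theta$ by a class pulled back from $\mathcal Y=\Mb_{g,e}\times(\Mb_{g,1})^b$, where the last factors remember the $\sigma_i$. So we only need the image of the cycle $B$ in $\mathcal Y$.

Consider the locus in $B\cap U$ where $\varphi$ has degree $e'<e$ and $m'$ distinct poles, and $D$ has $m$ distinct points, of which $m''$ are multiple. By the Riemann--Hurwitz formula, $(C_0,\varphi)$ depends on at most $2g-4+e'+m'$ parameters, up to affine changes of $\varphi$. The other points of $D$ give $m-m'$ more. The rational tails in $\Mb_{g,e}$ give $e-m-m''$ more. These data determine the $\sigma_i$ up to order. The image of the locus in $\mathcal Y$ therefore has dimension at most
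\[
2g-4+e+e'-m''.
\]
This is less than $\dim B$ unless $e'=e-1$ and $m''=0$.

So the image cycle is supported on the closure of the locus where $\varphi$ is simply branched of degree $e-1$, the point $y_e$ is general, and two of the $\sigma_i$ equal $y_e$. This locus does lie in the image of $B$: add a trivial sheet and join it to $C_0$ at the given point by a rational double cover. Relabeling permutes the components of the locus transitively, since the Hurwitz space of simply branched covers is irreducible. Hence they all have the same positive multiplicity. On them, the right side of \eqref{eq:theta} restricts to the same expression for $e-1$. Flat base change along $\pi$ now gives \eqref{eq:recursion}.

The number $W_{g+1}^0$ is positive, since a general effective divisor of degree $g+1$ is the polar divisor of a simply branched function \cite[Lemma~6.0.1]{Cos}. Divide the $W_e^k$ by positive constants $\nu_e$ so that $W_{g+1}^0=1$ and all $c_e=1$. Put $W_e=\sum_{k\ge0}W_e^k$. Then \eqref{eq:recursion} reads
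\begin{equation}\label{eq:recursion2}
(1-u_e)W_e=W_e^0+\pi^*W_{e-1}.
\end{equation}

Put $E_e=W_e\prod_{i\le e}(1-u_i)$. The product is symmetric in the $y_i$, as one checks on adjacent transpositions using \eqref{eq:rules}. So $E_e$ is symmetric. For $e\ge g+2$ the class $W_e^0$ has negative degree and vanishes, so $E_e=\pi^*E_{e-1}$. Thus $E_{2g+2}$ is the pullback of $E_{g+1}$ from the first $g+1$ points, and also from the last $g+1$ points.

Multiply by $\prod_{i>g+1}\omega_{y_i}$ and forget the last $g+1$ points. This shows that $E_{g+1}$ is pulled back from $R_0$. It is therefore a polynomial $E$ in the $\kappa$ classes, with constant term $1$. This proves the proposition for $e\ge g+1$. For smaller $e$ it follows by descending induction from the terms of degree at least $g+2-e$ in \eqref{eq:recursion2}.
\end{proof}

\subsection{Ramification cycles}

Let $\partial$ be the ideal of tautological classes on $\Mb_{g,J}$ that are pushed forward from tautological classes on boundary strata. Let $\mathcal A$ be the algebra generated by the $\kappa_a$ and the $\omega_j^2$. Modulo $\partial$, the tautological ring is spanned over $\mathcal A$ by the classes $\omega_S=\prod_{j\in S}\omega_j$ with $S\subseteq J$.

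Let $\epsilon\in\{0,1\}$ and suppose $2e-1-g-\epsilon\ge0$. Put
\[
Z_S=\theta^{2e-1-g-\epsilon}\,\eta^\epsilon\prod_{j\in S}\Ram_j\in\cR(\cH_{e,J}).
\]
Its pushforward $\zeta_S$ to $\Mb_{g,J}$ has degree $|S|$.

\begin{proposition}\label{prop:leading}
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $|S|\le g/2$, $\ e\ge g/2+1$, and $\epsilon\equiv g\pmod 2$;
\item[(ii)] $|S|>g/2$, $\ e=\lfloor g/2\rfloor+1$, and $\epsilon\not\equiv g\pmod 2$.
\end{enumerate}
Then there is a constant $c\ne0$ such that
\[
\zeta_S\in c\,\omega_S+\sum_{S'\subsetneq S}\mathcal A\,\omega_{S'}+\partial .
\]
In case \textup{(ii)} we also have $\zeta_S=0$.
\end{proposition}

\begin{proof}
In case (ii) the exponent of $\theta$ is zero. Then $Z_S$ and the map to $\Mb_{g,J}$ are both pulled back along the map that forgets $\infty$, so $\zeta_S=0$.

In either case, Lemma~\ref{lem:divisors}, Proposition~\ref{prop:porteous} and base change compute $\zeta_S$ modulo $\partial$. Up to a positive factor it is the part of degree $|S|$ of
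\begin{equation}\label{eq:push}
\pi_*\Big(E\prod_{i=1}^e(1-u_i)^{-1}\Big(2g-2+2\sum_i\omega_{y_i}+\kappa_1\Big)^{\epsilon}\prod_{j\in S}(1+\omega_j+2\xi_j)\Big),
\end{equation}
where $\pi$ forgets the $y_i$. The classes $\Delta_{x_jx_{j'}}$ lie in $\partial$. So \eqref{eq:rules} turns \eqref{eq:push} into a polynomial in the $\kappa_a$ and the $\omega_j$ with $j\in S$. Every monomial of degree $|S|$ other than $\omega_S$ lies in $\mathcal A\,\omega_{S'}$ for some $S'\subsetneq S$. We compute the coefficient of $\omega_S$, discarding multiples of $\omega_j^2$ and of $\kappa_a$ with $a>0$.

For a set $I$ of the $y_i$, let $\Delta_I$ be its small diagonal, on which the classes $\omega_{y_i}$ have a common value $\omega_I$. The product $\prod(1-u_i)^{-1}$ factors when the diagonals between two complementary sets of points are set to zero. It follows that
\[
\prod_{i=1}^e(1-u_i)^{-1}=\sum_{\text{set partitions}}\ \prod_{\text{blocks }I}\Delta_I\,\phi_{|I|}(\omega_I)
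\]
for universal power series $\phi_m$. Put $\Phi(z)=\sum_{m\ge1}\phi_m(\omega)z^m/m!$. The substitution $\omega_{y_i}\mapsto\omega$, $\Delta_{y_iy_{i'}}\mapsto-\omega$ respects \eqref{eq:rules} and sends $u_i$ to $i\omega$. As in \cite{PP}, it gives
\[
G:=\exp(-\Phi/\omega)=\sum_{e\ge0}\frac{(-z/\omega)^e}{e!\,\prod_{i=1}^e(1-i\omega)}.
\]
With $\vartheta=z\,d/dz$, the right side satisfies $-\omega\vartheta(1-\omega\vartheta)G=zG$. Hence $v=\vartheta\Phi$ satisfies $v+v^2-\omega\vartheta v=z$. Writing $v=v_0+v_1\omega+\cdots$, we find
\[
1+2v_0=\sqrt{1+4z},\qquad v_1=\frac z{1+4z},\qquad \vartheta v_0=v_1\sqrt{1+4z}.
\]
The coefficient of $\omega$ in $\Phi$ is therefore $\frac14\log(1+4z)$.

Multiply \eqref{eq:push} by $z^e/e!$ and sum over $e$. A factor $\xi_j$ joins $x_j$ to a block $I$ in $|I|$ ways. No block is joined to two of the $x_j$, because such terms lie in $\partial$. The blocks joined to no $x_j$ contribute
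\[
\exp\big(\tfrac{2g-2}4\log(1+4z)\big)=(1+4z)^{(g-1)/2}.
\]
Each $j\in S$ contributes the coefficient of $\omega_j$ in $1+\omega_j+2(v_0+v_1\omega_j)$, which is $1+2v_1$.

If $\epsilon=1$ there is also the term $2\sum\omega_{y_i}$. On a block joined to no $x_j$, it gives an extra factor $2(2g-2)v_0$. On the block joined to $x_j$, it replaces the factor $1+2v_1$ by $4\vartheta v_0$.

Altogether, $c$ is a positive multiple of the coefficient of $z^e$ in $(1+4z)^hq(v_1)$, where $h=(g-1+\epsilon)/2$ and
\[
q(x)=\begin{cases}(1+2x)^{|S|}&\text{if }\epsilon=0,\\
(2g-2)(1+2x)^{|S|}+4|S|\,x(1+2x)^{|S|-1}&\text{if }\epsilon=1.\end{cases}
\]
The coefficients $q_0,\dots,q_{|S|}$ of $q$ are positive. For $k\le e$, the coefficient of $z^e$ in $(1+4z)^hv_1^k$ is
\begin{equation}\label{eq:binomial}
\frac{4^{e-k}}{(e-k)!}\,(h-k)(h-k-1)\cdots(h-e+1),
\end{equation}
and for $k>e$ it is zero.

In case (i), $h$ is a half-integer and $h-k\ge-\frac12$ for all $k\le|S|$. No factor in \eqref{eq:binomial} vanishes, and the negative factors do not depend on $k$. All terms therefore have the same sign, and $c\ne0$. In case (ii) we have $h=e-1$, so \eqref{eq:binomial} vanishes for $k<e$. Since $|S|\ge e$, the constant $c$ is a positive multiple of $q_e>0$.
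\end{proof}

\section{Main Theorem}\label{s:main}

\begin{theorem}\label{thm:main}
Let $g\le2d-2$. The ordinary primary genus zero quantum $K$-invariants of $\Sym dX$ determine the descendant Gromov--Witten invariants and the permutation-equivariant quantum $K$-invariants of $X$ in genus $g$.
\end{theorem}

The inequality is equivalent to $d\ge\lfloor(g+3)/2\rfloor$. There is nothing to prove if $X$ is a point. So let $X$ and $X'$ have positive dimension and satisfy the hypothesis of Corollary~\ref{cor:connected}. The theorem follows from the next two statements.

\begin{proposition}\label{prop:taut}
For $g\le2d-2$, every class $\delta\Lambda_{g,\beta}(\gamma_1,\dots,\gamma_N)$ is orthogonal to the tautological ring of $\Mb_{g,N}$.
\end{proposition}

\begin{theorem}[Givental \cite{Giv}]\label{thm:givental}
The descendant Gromov--Witten invariants of $X$ of genus at most $g$ determine its permutation-equivariant quantum $K$-invariants of genus $g$.
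\end{theorem}

This is the Main Theorem of \cite{Giv}, read one genus at a time. It writes each invariant as a sum over graphs, with coefficients depending on the classical data. The vertices are twisted invariants of the stacks $X\times B\mu_M$, whose domains are pieces of the quotient of a genus $g$ curve by a cyclic group \cite[\S2]{Giv}. These pieces have genus at most $g$. The quantum Riemann--Roch formulas that convert the vertices into descendant invariants of $X$ do not raise the genus.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The integrals of Gromov--Witten classes against monomials in $\psi$ classes, in genus $g'$ and genus zero, determine the descendant invariants of genus $g'$ \cite{KM}. The unstable cases follow from the divisor equation. By Proposition~\ref{prop:taut}, the descendant invariants of $X$ and $X'$ agree for all $g'\le g$. Now apply Theorem~\ref{thm:givental}.
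\end{proof}

The rest of the section proves Proposition~\ref{prop:taut}.

\subsection{A minimal counterexample}

Suppose the proposition fails. Choose a counterexample for which $(g,\deg\beta,N)$ is lexicographically minimal, and put
\[
\lambda(\alpha)=\int_{\Mb_{g,N}}\alpha\cdot\delta\Lambda_{g,\beta}(\gamma_1,\dots,\gamma_N).
\]
Since $\delta F_1=0$, we have $g\ge1$ and hence $d\ge2$. The splitting axiom and minimality show that $\lambda$ vanishes on the ideal $\partial$ of tautological boundary classes.

By Lemma~\ref{lem:strata}(b) and minimality,
\begin{equation}\label{eq:known1}
\delta F_{e,g'}=0\ \text{ for $g'<g$ and all $e$},\qquad
\delta F_{d,g,\beta'}=0\ \text{ for }\deg\beta'<\deg\beta .
\end{equation}
Equation \eqref{eq:key} in genus $g-1$ now gives $\delta F_{d-1,g}=0$. Together with Corollary~\ref{cor:connected}, this yields
\begin{equation}\label{eq:known2}
\delta F_{e,g}=0\quad\text{for all }e<d .
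\end{equation}
Equation \eqref{eq:key} in genus $g$ shows that $\delta F_{d-1,g+1}$ vanishes in degrees below $\deg\beta$. Therefore
\begin{equation}\label{eq:known3}
\delta F_{d,g,\beta}=-T\cdot\delta F_{d-1,g+1,\beta}.
\end{equation}
The factor $T$ is the contribution of a constant sheet. The next lemma gives insertions for which it drops out.

\begin{lemma}\label{lem:blind}
Let $\cH$ be a Hurwitz stack of degree $d$ and genus $g$. Declare some unramified markings of the target \emph{free}, leaving at least three other markings. Insert arbitrary classes at the ramified points of the source and at one point over each free marking. Insert $1$ at all other labeled points. If $\alpha$ is pulled back along the map that forgets the free markings, then
\[
\int_{\Mb_{0,n}}\alpha\cdot t_*s^*\delta\Lambda_{g,\beta}=0.
\]
\end{lemma}

\begin{proof}
Polarize \eqref{eq:known3}. This writes $t_*s^*\delta\Lambda_{g,\beta}$ as a sum over choices of one unramified point above each marking. Each term is the integral over $X$ of the product of the chosen insertions, multiplied by a class $t_*s^*\delta\Lambda$ of degree $d-1$ with the remaining insertions.

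If all chosen insertions are $1$, the term vanishes because $\dim X>0$. Otherwise only insertions $1$ remain over some free marking. By the unit axiom, the class of degree $d-1$ is then pulled back along the map that forgets this marking. So is $\alpha$, and the integral vanishes.
\end{proof}

\subsection{Genus one}

Suppose $g=1$. Every tautological class of positive degree on $\Mb_{1,N}$ lies in $\partial$ \cite[Proposition~2]{FP}, so $\lambda(1)\ne0$. Take covers with $2d$ simple branch points and $N-1$ free markings. Insert $\gamma_1$ at the first ramification point and $\gamma_2,\dots,\gamma_N$ over the free markings. Let $\alpha$ be the pullback of the $(2d-4)$th power of an ample class on $\Mb_{0,2d}$.

Without the free markings, the Hurwitz stack surjects onto $\Mb_{1,1}$ with relative dimension $2d-4$, and its target map has finite fibers. Hence $t^*\alpha$ pushes forward to a positive multiple of $1$ on $\Mb_{1,N}$. Lemma~\ref{lem:blind} gives $\lambda(1)=0$, a contradiction.

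\subsection{Genus at least two}

Suppose $g\ge2$ and put $J=\{1,\dots,N\}$. For $u\in\cR(\cH_{d,J})$, write $\lambda(u)$ for the value of $\lambda$ on the pushforward of $u$. Equivalently, $\lambda(u)=\int u\cdot s^*\delta\Lambda_{g,\beta}$, with $\gamma_j$ inserted at $x_j$ and $1$ elsewhere.

\begin{lemma}\label{lem:vanish}
For $e=d$, $S\subseteq J$ and $a\in\mathcal A$, we have $\lambda(aZ_S)=0$.
\end{lemma}

\begin{proof}
If $\Gamma$ is nodal or deficient, then $\lambda([\cH_\Gamma]\,t^*\alpha)=0$ by Lemma~\ref{lem:strata}(c), \eqref{eq:known1} and \eqref{eq:known2}. So $\lambda$ vanishes on the ideal of Corollary~\ref{cor:square}, and we may use that corollary to replace each factor $\omega_j^2$ of $a$.

The classes $\theta$, $\eta$ and $\kappa_a$ come from $\cH_d$. The classes $\omega_j$ and $\Ram_j$ come from $\cH_{d,\{j\}}$. After expanding, each term of $aZ_S$ is therefore pulled back from some $\cH_{d,J'}$ with $J'\subseteq J$, where it is a multiple of $\prod_{j\in J'}\Ram_j$. By Lemma~\ref{lem:strata}(a), it suffices to treat the pullback of $[\cH_\Gamma]\,t^*\alpha$, where $\Gamma$ is a full type for $\cH_{d,J'}$ whose stratum lies in $\Ram_j$ for all $j\in J'$.

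For such a type, the genus $g$ component $C_0$ is the whole preimage of $P_0$. The rest of the source consists of rational trees, each attached to $C_0$ at one point. The degree of a tree over the target equals the ramification index at that point. Each $x_j$ with $j\in J'$ lies on a tree that also contains some $\sigma_i$. This tree has degree at least two, so it is attached at a ramified point.

Call the markings in $J\setminus J'$ free. The pullback of $[\cH_\Gamma]$ is a sum of strata, obtained by distributing the free markings among the components of the target. Apply Lemma~\ref{lem:strata}(c) to each of them. By \eqref{eq:known1}, the only term that can differ for $X$ and $X'$ has class $\beta$ on $C_0$ and class zero elsewhere.

In this term the rational components contribute classes of cohomological degree zero. If a free marking is not on $P_0$, the integrand is therefore pulled back along the map that forgets it, and the term vanishes. Otherwise, up to a constant, each tree multiplies its insertions together and places the product at its point of attachment. What remains is an integral as in Lemma~\ref{lem:blind} for the cover $C_0\to P_0$, which is zero.
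\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:taut}]
We show that $\lambda(\mathcal A\,\omega_S)=0$ by induction on $|S|$. If $|S|\le g/2$, take $\zeta_S$ from Proposition~\ref{prop:leading}(i) with $e=d$. This is allowed because $g\le2d-2$, and Lemma~\ref{lem:vanish} gives $\lambda(\mathcal A\,\zeta_S)=0$. If $|S|>g/2$, take $\zeta_S=0$ from Proposition~\ref{prop:leading}(ii).

In both cases $c\ne0$ and $\lambda(\partial)=0$, so the induction hypothesis gives $\lambda(\mathcal A\,\omega_S)=0$. Thus $\lambda$ vanishes on the whole tautological ring, a contradiction.
\end{proof}

\begin{remark}
Quantum $K$-theory enters the proof of Proposition~\ref{prop:taut} only through Proposition~\ref{prop:KtoH}. So Costello's theorem improves as well. The primary genus zero Gromov--Witten invariants of the stacks $\Sym eX$ with $e\le\lfloor(g+3)/2\rfloor$ determine the genus $g$ descendant invariants of $X$.
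\end{remark}

\section{Ruled surfaces example}\label{s:example}

Let $g\ge2d-1$, and let $\Sigma$ be a general curve of genus $g$. By Riemann's count of moduli, its gonality exceeds $d$. A curve that dominates $\Sigma$ has gonality at least that of $\Sigma$. Hence every genus zero stable map to $\Sym e\Sigma$ with $e\le d$ has class zero.

Let $L$ be a line bundle of degree one on $\Sigma$, and put
\[
X=\Sigma\times\PP^1,\qquad X'=\PP(\OO\oplus L).
\]
On either surface, let $\xi$ be the first Chern class of the relative tangent bundle. The rational cohomology ring is $H^*(\Sigma,\QQ)[\xi]/(\xi^2)$, the class $\xi$ has degree two on the fibers, and the total Chern class is $(1+\xi)\,c(T_\Sigma)$. Polarize both surfaces by $\xi$ plus the same large multiple of a fiber. This identifies their classical data.

\begin{proposition}\label{prop:sharp}
For all $e\le d$, the permutation-equivariant genus zero quantum $K$-invariants of $\Sym eX$ and $\Sym e{X'}$ agree. Some ordinary primary genus $g$ invariants of $X$ and $X'$ differ.
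\end{proposition}

\begin{proof}
For a genus zero stable map to either symmetric product, each connected component of $C'$ maps into a fiber of the ruling. Both rulings are associated with torsors under $G=\mathrm{PGL}_2$ over $\Sigma$.

Compute an invariant by \eqref{eq:kawasaki}, on the quotient of the moduli stack by the relevant permutations. Consider the locus where the automorphism has $c$ orbits on the connected components of $C'$. After the orbits are ordered, this locus maps to $\Sigma^c$. It is the bundle associated with the $G^c$-torsor whose fiber is the corresponding locus for the target $\PP^1$.

The tangent bundle of each surface is an extension of $T_\Sigma$ by the relative tangent bundle. So the virtual class and the integrand are sums of products of classes on $\Sigma^c$ with $G^c$-equivariant classes on the fiber. These expressions are the same for $X$ and $X'$. Integration along the fiber gives classes in $H^*(BG^c)$. The ring $H^*(BG)$ is generated in degree four, so its classes of positive degree pull back to zero on $\Sigma$. The integral therefore does not depend on the torsor, which proves the first claim.

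Now take $\beta=[\Sigma]+k[\PP^1]$ on $X$, with $k$ large. Then $\xi\cdot\beta=2k$ is even. On $X'$, every integral class of degree one over $\Sigma$ has odd intersection with $\xi$. So all invariants of $X'$ of class $\beta$ vanish.

On $X$, insert the structure sheaves of $R=2k+1-g$ general points. A genus $g$ stable map of class $\beta$ consists of the graph of a map $\varphi:\Sigma\to\PP^1$ of some degree $k'\le k$, together with vertical rational trees. The trees meet at most $k-k'$ of the points, so the graph meets at least $k+k'+1-g$ of them. The maps $\varphi$ form a family of dimension $2k'+1-g$ if $k'\ge g$, and of bounded dimension otherwise. For large $k$ this forces $k'=k$.

Graphs of degree $k$ exist, are unobstructed, and have no automorphisms. For $R$ general points $p_i\in\Sigma$, the bundle $\varphi^*T_{\PP^1}(-\sum p_i)$ has degree $g-1$ and no cohomology. So the evaluation map is generically \'etale on the locus of graphs. The invariant is the number of graphs through the $R$ points, which is positive.
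\end{proof}

\end{document}
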